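\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{Consecutive Sums, Squeezing, and Primitive Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K(n)$ be the length of the longest sequence in $\{1,\dots,n\}$ in which all sums of consecutive terms are distinct. In 1986, Hegyv\'ari proved that $K(n)/n$ lies asymptotically between $1/3$ and $2/3$. We show that neither constant is the right one: for some absolute $c>0$,
\[
\left(\tfrac{7}{20}-o(1)\right)n\leq K(n)\leq\left(\tfrac23-c\right)n
\]
for all large $n$. Under the Generalized Riemann Hypothesis, $7/20$ can be replaced by $2/5$. We also prove that $2/5$ cannot be exceeded by sequences in which longer blocks always have larger sums, and so, conditionally, we solve the problem for this class.
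\end{abstract}

\maketitle

\section{Introduction}

Let us get the conventions out of the way first. We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Each of $X\ll Y$, $Y\gg X$ and $X=O(Y)$ says that $|X|\leq CY$, where $C$ is absolute unless a subscript indicates what it depends on. The letters $p$ and $\ell$ are reserved for primes, logarithms are natural, and GRH is the Riemann Hypothesis for Dedekind zeta functions.

A sequence $a_1,\dots,a_k$ of positive integers, not necessarily monotone, has \emph{distinct consecutive sums} if the numbers
\[
a_u+a_{u+1}+\dots+a_v,\qquad 1\leq u\leq v\leq k,
\]
are pairwise different. We always write $s_i=a_1+\dots+a_i$ and $s_0=0$. The condition then says that $\{s_0,\dots,s_k\}$ is a Sidon set, whose gaps are the $a_i$. Questions about such sequences go back to Erd\H{o}s and Harzheim \cite{Er}. Our subject is the largest possible length $K(n)$ when all terms lie in $[n]$. Hegyv\'ari \cite{He} proved that
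\begin{equation}\label{old}
\left(\tfrac13-o(1)\right)n\leq K(n)\leq\left(\tfrac23+o(1)\right)n.
\end{equation}
See Konieczny \cite{Ko} for the connection with consecutive sums in permutations. As far as we know, neither side of \eqref{old} has been improved since. We improve both, although we do not determine the asymptotic size of $K(n)$.

\subsection{Longer Sequences}
The lower bound in \eqref{old} can be read off from the Sidon set $s_i=2pi+(i^2\bmod p)$ of Erd\H{o}s and Tur\'an \cite{ET}. Its average gap is $2p$, but the residue sometimes leaps from the bottom of its range to the top, producing a gap of nearly $3p$. We replace $i^2$ by $g^i$ for a primitive root $g$, as in Welch's construction of Costas arrays \cite{Go} and Ruzsa's construction of Sidon sets \cite{Ru}. The new point is that the large leaps disappear if $g$ is a ratio of two small integers.

\begin{theorem}\label{thm:lower}
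We have $K(n)\geq(7/20-o(1))n$. If GRH holds, then $K(n)\geq(2/5-o(1))n$.
\end{theorem}

\subsection{Two Upper Bounds}
In the other direction, we show that a sequence attaining the upper bound in \eqref{old} would have its sums of each fixed length squeezed into an interval that they fill completely. This turns out to be too rigid to happen.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c>0$ such that $K(n)\leq(2/3-c)n$ for all sufficiently large $n$.
\end{theorem}

Call a sequence \emph{graded} if, for every $h$, each sum of $h$ consecutive terms is smaller than each sum of $h+1$ consecutive terms. The Erd\H{o}s--Tur\'an example is graded, and so are the sequences constructed for Theorem \ref{thm:lower}. For this class a second squeezing argument gives much more.

\begin{theorem}\label{thm:graded}
A graded sequence in $[n]$ with distinct consecutive sums has at most $(2/5+o(1))n$ terms. If GRH holds, this is best possible.
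\end{theorem}

\section{Primitive Roots of Small Height}

We say that $g$ has \emph{height at most $H$} modulo a prime $p>H$ if $bg\equiv a\pmod p$ for some $a,b\in[H]$. We need primes of nearly prescribed size that have a primitive root of small height. Conditionally, they are supplied by a theorem of Hooley \cite{Ho}.

\begin{theorem}\label{thm:hooley}
Assume GRH. The number of primes $p\leq x$ for which $2$ is a primitive root is $(A+o(1))x/\log x$, where $A>0$ is Artin's constant.
\end{theorem}

Our unconditional substitute is the following.

\begin{lemma}\label{lem:primes}
Let $0<\varepsilon<1/2$. For all sufficiently large $x$, some prime in $((1-\varepsilon)x,x]$ has a primitive root of height at most $7$.
\end{lemma}

The method of proof is that of Gupta and Murty \cite{GM} and Heath-Brown \cite{HB}. We give the details because we need to control both the height and the position of the prime. The first ingredient is an observation of Matthews \cite{Ma}.

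\begin{lemma}\label{lem:order}
Fix multiplicatively independent positive rationals $g_1,\dots,g_r$. For $T\geq1$, the number of primes modulo which they generate a group of order at most $T$ is $O_{g_1,\dots,g_r}(T^{1+1/r})$.
\end{lemma}

\begin{proof}
There are more than $T$ products $\prod g_j^{e_j}$ with $0\leq e_j\leq T^{1/r}$, so two of them agree modulo such a prime. The prime therefore divides the numerator of a nonzero number $\prod g_j^{e_j}-1$ with $|e_j|\leq T^{1/r}$. Up to constants depending on the $g_j$, there are at most $T$ such numerators, each with at most $T^{1/r}$ prime factors.
\end{proof}

We also use three standard results, stated here in the forms required.

\smallskip
\noindent\emph{The linear sieve} \cite{Iw}. Let $\mathcal A$ be a finite set of integers, let $X>0$, and put
\[
P(z)=\prod_{7<\ell<z}\ell,\qquad r_d=|\{m\in\mathcal A:d\mid m\}|-\frac{X}{\varphi(d)}.
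\]
If $\sigma=\log D/\log z$ lies in $[2,4]$, then, as $D\to\infty$, the number of elements of $\mathcal A$ coprime to $P(z)$ is at least
\begin{equation}\label{linear}
X\prod_{7<\ell<z}\Big(1-\frac1{\ell-1}\Big)\Big(\frac{2e^{\gamma}\log(\sigma-1)}{\sigma}-o(1)\Big)-\sum_{d\leq D,\ d\mid P(z)}|r_d|.
\end{equation}

\noindent\emph{The Bombieri--Vinogradov theorem} \cite[Chapter 17]{IK}. For some constant $B$,
\begin{equation}\label{BV}
\sum_{q\leq x^{1/2}/(\log x)^B}\ \max_{2\leq y\leq x}\ \max_{(a,q)=1}\Big|\pi(y;q,a)-\frac{\operatorname{li}(y)}{\varphi(q)}\Big|\ll\frac{x}{(\log x)^3}.
\end{equation}

\noindent\emph{The large sieve} \cite[Chapter 7]{IK}. If a set $\mathcal N$ of integers in $[1,Y]$ omits two residue classes modulo every odd prime up to $Q\geq3$, then
\begin{equation}\label{large}
|\mathcal N|\ll\frac{Y+Q^2}{(\log Q)^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
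We look for the primitive root in the eight-element set
\[
\mathcal G=\big\{a/b:\ a\in\{5,7\},\ b\in\{1,2,3,6\}\big\}.
\]
Let $\mathcal P$ be the set of primes $p\equiv23\pmod{840}$ in $((1-\varepsilon)x,x]$. By quadratic reciprocity, $2$ and $3$ are squares modulo such a prime, while $5$ and $7$ are not. Hence no element of $\mathcal G$ is a square modulo $p$. Also, $(p-1)/2$ is coprime to $210$.

Fix $0<\eta\leq1/100$, to be chosen in terms of $\varepsilon$, and let $x$ be large in terms of both. We impose three conditions on $p\in\mathcal P$.
\begin{enumerate}
\item[(a)] Every prime factor of $(p-1)/2$ is at least $x^{1/4-\eta}$.
\item[(b)] Counted with multiplicity, at most one of these factors is at most $x^{1/4+\eta}$.
\item[(c)] For $1\leq r\leq4$, any $r$ multiplicatively independent elements of $\mathcal G$ generate a group of order greater than $x^{r/(r+1)-\eta}$ modulo $p$.
\end{enumerate}

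\begin{claim}
If $\eta$ is small enough, some $p\in\mathcal P$ satisfies all three conditions.
\end{claim}

\begin{proof}[Proof of Claim]
Apply \eqref{linear} to $\mathcal A=\{(p-1)/2:p\in\mathcal P\}$ with
\[
X=\frac{\operatorname{li}(x)-\operatorname{li}((1-\varepsilon)x)}{\varphi(840)},\qquad z=x^{1/4-\eta},\qquad D=\frac{x^{1/2}}{840(\log x)^B}.
\]
For $d\mid P(z)$, the requirement $d\mid(p-1)/2$ places $p$ in one reduced class modulo $840d$, so \eqref{BV} bounds the sum of the remainders. Moreover, $\sigma\to2/(1-4\eta)>2+8\eta$. It follows that $\gg\varepsilon\eta x/(\log x)^2$ primes in $\mathcal P$ satisfy (a).

A prime satisfying (a) but not (b) has the form $p=2\ell_1\ell_2m+1$, where $\ell_1,\ell_2\in[z,x^{1/4+\eta}]$. Fix $\ell_1$ and $\ell_2$. Modulo each odd prime up to $Q=x^{1/5}$, the integer $m$ avoids the classes $0$ and $-(2\ell_1\ell_2)^{-1}$. Since $m\leq x/(\ell_1\ell_2)$ and $Q^2\leq x/(\ell_1\ell_2)$, the estimate \eqref{large} and Mertens' theorem bound the number of these primes by
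\[
\ll\frac{x}{(\log x)^2}\Big(\sum_{z\leq\ell\leq x^{1/4+\eta}}\frac1\ell\Big)^2\ll\frac{\eta^2x}{(\log x)^2}.
\]
Finally, by Lemma \ref{lem:order}, only $O(x^{1-\eta})$ primes violate (c). The implied constants are absolute, so it suffices to take $\eta$ to be a small multiple of $\varepsilon$.
\end{proof}

Take $p$ as in the claim. By (a) and (b), the number $(p-1)/2$ has at most three prime factors with multiplicity, since four would have product at least $x^{1+2\eta}$. For each such factor $\ell$, let $\mathcal G_\ell$ consist of the elements of $\mathcal G$ that are $\ell$-th powers modulo $p$. Let $\rho(\ell)$ be the rank of the subgroup of $\mathbb Q^\times$ generated by $\mathcal G_\ell$. The $\ell$-th powers form a group of order less than $x/\ell$, so (c) gives
\begin{equation}\label{rank}
\ell<x^{1/(\rho(\ell)+1)+\eta}.
\end{equation}
Thus $\rho(\ell)\leq3$ by (a), with equality for at most one $\ell$ by (b).

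The exponent vectors of the elements of $\mathcal G$ are the vertices of a three-dimensional parallelepiped, lying in an affine hyperplane of $\mathbb R^4$ that misses the origin. A nonempty set of these vectors of rank $\rho$ has affine dimension $\rho-1$, and hence has at most $2^{\rho-1}$ members.

Suppose that the sets $\mathcal G_\ell$ cover all eight elements of $\mathcal G$. Then there must be three of them, with ranks $3$, $2$ and $2$. But now \eqref{rank} gives $(p-1)/2<x^{11/12+3\eta}$, which is false for large $x$. So some element of $\mathcal G$ is not an $\ell$-th power for any prime $\ell\mid p-1$, including $\ell=2$. That element is a primitive root.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

The next lemma converts a primitive root of small height into a long sequence.

\begin{lemma}\label{lem:construct}
Suppose that $p$ has a primitive root of height at most $H$. Then there is a graded sequence of $p-1$ positive integers with distinct consecutive sums, all of whose terms are at most $(3-1/H)p$.
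\end{lemma}

\begin{proof}
Let $g$ be the primitive root, with $bg\equiv a\pmod p$ and $a,b\in[H]$. For $0\leq i\leq p-1$, let $y_i\in[p-1]$ be the residue of $g^i$, and define
\[
a_i=2p+y_i-y_{i-1},\qquad 1\leq i\leq p-1.
\]
These are positive integers, and
\[
s_{i+h}-s_i=2ph+y_{i+h}-y_i\in(2ph-p,\,2ph+p).
\]
The sequence is therefore graded. In particular, two equal consecutive sums have the same length $h$. If they are $s_{i+h}-s_i$ and $s_{j+h}-s_j$, then
\[
g^i(g^h-1)\equiv g^j(g^h-1)\pmod p,\qquad 0\leq i,j\leq p-1-h.
\]
For $h<p-1$ we can cancel $g^h-1$ and obtain $i=j$. For $h=p-1$ we have $i=j=0$ anyway. So the consecutive sums are distinct.

It remains to bound the terms. Since $by_i\equiv ay_{i-1}\pmod p$, the number $ay_{i-1}+b(p-y_i)$ is a positive multiple of $p$. Hence
\[
p\leq ay_{i-1}+b(p-y_i)\leq H(y_{i-1}+p-y_i)=H(3p-a_i),
\]
and this rearranges to $a_i\leq(3-1/H)p$.
\end{proof}

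For example, $p=11$ and $g=2$ produce the sequence
\[
23,\ 24,\ 26,\ 19,\ 27,\ 21,\ 20,\ 18,\ 25,\ 17.
\]

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a small $\varepsilon>0$ and let $n$ be large. Lemma \ref{lem:primes}, with $x=7n/20$, gives a prime $p\in((1-\varepsilon)x,x]$ to which Lemma \ref{lem:construct} applies with $H=7$. The resulting terms are at most $20p/7\leq n$, so $K(n)\geq p-1$.

Under GRH, take $x=2n/5$ instead. By Theorem \ref{thm:hooley}, the interval $((1-\varepsilon)x,x]$ contains a prime with primitive root $2$, and we apply Lemma \ref{lem:construct} with $H=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Write $\lambda$ for Lebesgue measure and $\lambda_I$ for its restriction to an interval $I$. The squeezing is done by the following familiar fact.

\begin{lemma}\label{lem:squeeze}
Let $\nu\leq\lambda$ be a measure of total mass $m$ with compact support in $[t,\infty)$. Then $\int x\,d\nu\geq tm+m^2/2$, and equality forces $\nu=\lambda_{[t,t+m]}$.
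\end{lemma}

\begin{proof}
Let $f$ be the density of $\nu$. The difference of the two sides is
\[
\int_t^\infty(x-t-m)\big(f(x)-1_{[t,t+m]}(x)\big)\,dx.
\]
The integrand is nonnegative, and it vanishes almost everywhere only if $f=1_{[t,t+m]}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If the theorem is false, there are sequences with distinct consecutive sums whose lengths $k$ tend to infinity and whose terms are at most $(3/2+o(1))k$. For each fixed $h\geq1$, consider the measures
\[
\frac1k\sum_{i=0}^{k-h}\delta_{(s_{i+h}-s_i)/k}.
\]
They are eventually supported in $[0,2h]$. Passing to a diagonal subsequence, we may assume that for every $h$ they converge weakly to a probability measure $\nu_h$, and that $s_k/k^2$ converges to a number $\mu$. We record three properties of the limits.

First, the consecutive sums are distinct integers, so comparison with Riemann sums gives
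\begin{equation}\label{packing}
\nu_1+\dots+\nu_H\leq\lambda\qquad\text{for every }H.
\end{equation}
Second, $\sum_{i=0}^{k-h}(s_{i+h}-s_i)=hs_k+O(h^2k)$, and therefore
\begin{equation}\label{mean}
\int x\,d\nu_h=h\mu.
\end{equation}
Third, the inequality $s_{i+h}-s_i\geq s_{i+1}-s_i$ gives
\begin{equation}\label{small}
\int(\tfrac12-x)_+\,d\nu_h\leq\int(\tfrac12-x)_+\,d\nu_1.
\end{equation}

\begin{claim}
For every $h\geq1$ we have $\nu_h=\lambda_{[h-1/2,\,h+1/2]}$.
\end{claim}

\begin{proof}[Proof of Claim]
Apply Lemma \ref{lem:squeeze} to the measure in \eqref{packing}, with $t=0$. By \eqref{mean}, we get $\mu H(H+1)/2\geq H^2/2$ for every $H$, so $\mu\geq1$. (This is the Erd\H{o}s--Tur\'an bound for the length of a Sidon set.) On the other hand, $\nu_1$ is supported in $[0,3/2]$. The mirror image of Lemma \ref{lem:squeeze} shows that its mean is at most $1$, with equality only if $\nu_1=\lambda_{[1/2,3/2]}$. Hence $\mu=1$ and the claim holds for $h=1$.

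Now let $h\geq2$, and assume the claim for all smaller indices. By \eqref{small}, $\nu_h$ has no mass below $1/2$. By \eqref{packing}, it has none in $[1/2,h-1/2]$, which is already filled by $\nu_1,\dots,\nu_{h-1}$. So $\nu_h$ is supported in $[h-1/2,\infty)$, and its mean is $h$ by \eqref{mean}. This is the case of equality in Lemma \ref{lem:squeeze}.
\end{proof}

To see that this configuration is impossible, put $w_j=\exp\big(3\pi\mathrm i\,(s_j/k-j)\big)$. Expanding the square and using the claim, we find that
\begin{align*}
\frac1k\sum_{j=0}^{k-5}|w_j+\dots+w_{j+5}|^2
&\longrightarrow 6+2\sum_{h=1}^5(6-h)\int\cos\big(3\pi(x-h)\big)\,d\nu_h(x)\\
&=6+30\int_{-1/2}^{1/2}\cos(3\pi x)\,dx=6-\frac{20}{\pi}.
\end{align*}
The left side is nonnegative and the limit is negative, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:graded}}

The sequences in Lemma \ref{lem:construct} are graded, so the conditional sharpness was established in the proof of Theorem \ref{thm:lower}. For the upper bound, we show that the partial sums must oscillate by about $k$ around their linear trend, and that two such oscillations have to fit inside one average gap.

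\begin{proof}[Proof of Theorem \ref{thm:graded}]
Let $a_1,\dots,a_k\in[n]$ be graded with distinct consecutive sums. We may assume that $n\leq3k$. Fix $0<\varepsilon<1/10$, let $k$ be large in terms of $\varepsilon$, and put
\[
M=s_k/k,\qquad y_i=s_i-Mi.
\]
Since $y_0=y_k=0$ and $|y_i-y_{i-1}|\leq3k$, we have
\begin{equation}\label{ends}
|y_i|\leq3k\min\{i,k-i\}.
\end{equation}
For $1\leq h<k$, define
\[
R(h)=\max_i\,(y_{i+h}-y_i),\qquad L(h)=\max_i\,(y_i-y_{i+h+1}).
\]
The largest sum of $h$ consecutive terms is $hM+R(h)$, and the smallest sum of $h+1$ consecutive terms is $(h+1)M-L(h)$. As the sequence is graded,
\begin{equation}\label{RL}
R(h)+L(h)<M.
\end{equation}

Set $m=\lceil\varepsilon^{-2}\rceil$, and let $N$ be a large integer depending only on $\varepsilon$. A maximum is at least the corresponding average, so telescoping and \eqref{ends} give $R(h),L(h)\geq-O_\varepsilon(1)$ for $h\leq2N$. Together with \eqref{RL}, this shows that $-k\leq R(h)\leq4k$ in that range.

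Color each pair of integers $(t,t')$ with $0\leq t<N\leq t'<2N$ by $\lfloor R(t'-t)/(\varepsilon k)\rfloor$. At most $5/\varepsilon+2$ colors occur. If $N$ is large enough, the bipartite Ramsey theorem gives $m$-element sets of integers $T\subset[0,N)$ and $T'\subset[N,2N)$, and a number $R_0$, such that
\begin{equation}\label{ramsey}
R_0\leq R(t'-t)\leq R_0+\varepsilon k\qquad\text{for all }t\in T,\ t'\in T'.
\end{equation}
Let $U_i$ and $u_i$ be the maximum and minimum of $y_{i+t}$ over $t\in T$. Define $U_i'$ and $u_i'$ in the same way from $T'$, and put $J=k-2N+1$. For $0\leq i<J$, it follows from \eqref{RL} and \eqref{ramsey} that
\[
U_i'-u_i\leq R_0+\varepsilon k,\qquad U_i-u_{i+1}'\leq M-R_0.
\]
Add these inequalities and average over $i$. The terms $u'_{i+1}-u'_i$ telescope, and \eqref{ends} gives
\begin{equation}\label{two}
\frac1J\sum_{i<J}(U_i-u_i)+\frac1J\sum_{i<J}(U_i'-u_i')\leq M+\varepsilon k+O_\varepsilon(1).
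\end{equation}

\begin{claim}
Each of the two averages in \eqref{two} is at least $(1-4\varepsilon)k$.
\end{claim}

\begin{proof}[Proof of Claim]
This is a version of the Erd\H{o}s--Tur\'an window argument, as used for sonar sequences by Erd\H{o}s, Graham, Ruzsa and Taylor \cite{EGRT}. We treat $T$, the argument for $T'$ being identical. Put $\tau=\varepsilon k$ and
\[
\phi_i=\sum_{t\in T}1_{[y_{i+t},\,y_{i+t}+\tau]}.
\]
This function has integral $m\tau$, and its support lies in an interval of length $U_i-u_i+\tau$.

Fix distinct $t_1,t_2\in T$. Because the consecutive sums are distinct, the numbers $y_{i+t_1}-y_{i+t_2}$ are distinct elements of one translate of $\mathbb Z$ as $i$ varies. Hence
\[
\sum_{i<J}\big(\tau-|y_{i+t_1}-y_{i+t_2}|\big)_+\leq\tau^2+\tau.
\]
It follows that $\sum_{i<J}\int\phi_i^2\leq Jm\tau+m^2(\tau^2+\tau)$. By the Cauchy--Schwarz inequality,
\[
(Jm\tau)^2\leq\big(Jm\tau+m^2(\tau^2+\tau)\big)\sum_{i<J}(U_i-u_i+\tau).
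\]
Since $J/(m\tau)\leq\varepsilon$ and $1/\tau\leq\varepsilon$, we conclude that
\[
\frac1J\sum_{i<J}(U_i-u_i)\geq\frac{J}{1+2\varepsilon}-\varepsilon k\geq(1-4\varepsilon)k.\qedhere
\]
\end{proof}

The claim and \eqref{two} give $M\geq(2-10\varepsilon)k$. But $M$ is the mean of $k$ distinct elements of $[n]$, so $M\leq n-(k-1)/2$. Therefore $n\geq(5/2-10\varepsilon)k-1/2$, and the theorem follows since $\varepsilon$ was arbitrary.
\end{proof}

\section{Conclusions and Future Directions}

For graded sequences, our lower bound falls short of the upper bound only for lack of suitable primes. If $2$ is a primitive root for infinitely many primes, then Lemma \ref{lem:construct} already shows that the constant in Theorem \ref{thm:graded} cannot be lowered. Heath-Brown \cite{HB} proved that at least one of $2$, $3$ and $5$ has this property, so we also have, unconditionally,
\[
\limsup_{n\to\infty}\frac{K(n)}{n}\geq\frac5{14}.
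\]
It would be pleasant to reach $2/5$ by a construction that avoids Artin's conjecture altogether.

For general sequences a wide gap remains, and we do not know whether $K(n)/n$ converges. Our proof of Theorem \ref{thm:upper} uses compactness and gives no numerical value of $c$. The configuration that it excludes has a step function as its pair correlation, and the realizability of such correlations has been studied in statistical physics (see \cite{KLS}). Methods from that area may help to produce a useful constant.

The most interesting question is whether $2/5$ can be beaten. By Theorem \ref{thm:graded}, any sequence that does so must allow the sums of different lengths to interlace.

\end{document}
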